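# The mass limit for laser cooling of bulk acoustic phonons

Claude

*Autonomous unpublished manuscript*

**Abstract:** Brillouin cavity optomechanics has cooled a microgram-scale mode of a high-overtone bulk acoustic resonator (HBAR) to 0.36 phonons. How much heavier such a mode could be has not been known. We answer this question for triply resonant Brillouin cavities, allowing any crystal length, finesse, beam shape and acoustic resonator shape. A pump of power $P$ can cool a mode of linewidth $\Gamma_0$ from $n_{\rm th}$ to $n$ phonons only if its mass is below $\frac{4}{27}KP\,[n/(n_{\rm th}-n)\Gamma_0]^3$, where $K$ is a material constant. A slightly smaller exact form of this limit is asymptotically attained. At the power, temperature and phonon linewidth of the record experiment, the limit is 2.6 g. We give Gaussian designs, with every coupled phonon mode accounted for, that reach the record occupation with $5\times10^4$ times the mass at the same finesse, and with $5\times10^5$ times the mass at a finesse of 16,000. The results are analytical. No experiment or simulation is reported.

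## Introduction

Preparing heavy oscillators in their ground state is a first step toward testing quantum mechanics at large masses. Bulk acoustic modes suit this purpose because they combine large volumes with gigahertz frequencies and long lifetimes [1–3]. Diamandi *et al.* [1] recently laser cooled a 12.6 GHz mode of a microfabricated HBAR from 22.4 to 0.36 phonons. With a quoted mass of 7.5 µg, it is to our knowledge the heaviest mode that has been laser cooled below one phonon. Heavier modes have been brought to such occupations only by refrigeration. These include a 494 µg mode at about 200 mK [4] and a 0.23 mg mode at 110 GHz, whose occupation was inferred from its temperature [5].

Enlarging the resonator raises two difficulties. The zero-point strain falls as the mass grows. The phonon spectrum also becomes denser, so that many hot modes share the optical mode used for cooling. They can form dark states that the light cannot cool [6,7].

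Earlier work addresses parts of this problem. The Brillouin coupling rate has been calculated for particular geometries [2,3]. The focusing of Gaussian beams has long been optimized for nonlinear gain [8]. Cooling limits have been derived for one mode at strong coupling [9], for two modes sharing a cavity [10], and for travelling phonons [11]. We know of no earlier bound on the mass over all geometries, and of no occupation guarantee that holds for an arbitrary phonon spectrum.

Here we obtain both. We first bound the coupling that any pair of optical modes can produce. We then bound the occupation from above and below in the presence of arbitrarily many other phonon modes. Together these give the largest mass that can be cooled with a given power, and explicit designs that come within a factor of five of it.

## Theoretical Results

### The Cavity Optomechanical System

We use the model of Refs. [1–3], but retain all phonon modes. A homogeneous crystal occupies $|z|\le L/2$. It has refractive index $n_r$, density $\rho$, sound speed $v$ and photoelastic constant $p$.

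Two standing-wave optical modes have a common linewidth $\kappa$, and a fraction $f\le1$ of their energy lies in the crystal. Their frequencies are close to $\omega$, and their tunable spacing is close to the Brillouin frequency $\Omega=2kv$, where $k=n_r\omega/c$. Their envelopes are arbitrary paraxial beams,

$$2ik\,\partial_zu_i+\nabla_\perp^2u_i=0,\qquad \int|u_i|^2\,d^2x=1,\qquad i=1,2. \tag{1}$$

The lower mode holds $n_c$ pump photons and draws the power $P=\hbar\omega\kappa n_c$. Other optical modes are off resonance. Residual Stokes scattering is treated separately in Supplement Sec. VI.

Phonon mode $j$ has longitudinal strain proportional to ${\rm Re}[S_je^{iqz}]$, where $q=k_1+k_2\simeq2k$. The envelopes $S_j$ are orthonormal under $\langle S,S'\rangle={\rm Re}\int\bar SS'\,dV$, integrated over the crystal. The mode to be cooled is $j=0$, and we call the others spectators. Its motional mass, referred to the point of largest displacement, is

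$$m=\frac{\rho}{2\max|S_0|^2}. \tag{2}$$

For a Gaussian mode of waist $w_a$, this gives $\pi\rho Lw_a^2/4$, as in Ref. [3]. In this convention the mode of Ref. [1] has $m=1.0$ µg, rather than the 7.5 µg quoted there. We use Eq. (2) for all comparisons with it.

Let $G_j$ be the pump-enhanced coupling rates, and let $\Gamma_0$ be the linewidth of mode 0. The cooperativities $C_j=4G_j^2/\kappa\Gamma_0$ are (Supplement Sec. I)

$$C_j=\frac{2M}{\rho L^2}\langle S_j,u_1u_2\rangle^2,\qquad M=\frac{Kf^2P}{\kappa^2\Gamma_0},\qquad K=\frac{n_r^4p^2\omega\Omega}{8v^2}. \tag{3}$$

The quantity $M$ is a mass. We write $C_s=\sum_{j\ge1}C_j$ for the total spectator coupling.

**Proposition 1 (coupling).** *For all optical envelopes and acoustic resonators,*

$$C_0\le\frac Mm,\qquad C_0+C_s\le C_*\equiv\frac{M}{m_d},\qquad m_d=\frac{\rho L^2}{k}. \tag{4}$$

The first limit is set by mass and the second by diffraction. For a cavity of finesse $F$ without internal reflections, $f/\kappa=n_rLF/\pi c$. At fixed power and finesse, $M$ therefore grows as $L^2$ while $C_*$ stays constant. Lengthening the crystal allows more mass at the same cooperativity, provided that the spectators do no harm.

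### Ground-State Cooling of HBAR Phonons

In a frame rotating with mode 0, the anti-Stokes mode $\hat a$ and the phonon modes $\hat b_j$ obey

$$\begin{aligned}
\dot{\hat a}&=-(\kappa/2+i\Delta)\hat a-i\textstyle\sum_jG_j\hat b_j+\sqrt\kappa\,\hat a_{\rm in},\\
\dot{\hat b}_j&=-(\Gamma_j/2+i\delta_j)\hat b_j-iG_j\hat a+\sqrt{\Gamma_j}\,\hat b_{j,\rm in},
\end{aligned} \tag{5}$$

with $\delta_0=0$. The optical input is vacuum, and the independent phonon baths have occupation $n_{\rm th}$. The number of spectators, their detunings and their linewidths $\Gamma_j>0$ are arbitrary. Define

$$\epsilon=\frac{\Gamma_0}{\kappa},\qquad \eta_0=\frac{C_0}{(1+\epsilon)(1+C_0)},\qquad \nu=\frac{\epsilon(1+C_0)}{(1+\epsilon)^2},$$

$$\theta=\frac{\Lambda C_s}{2(1+C_0)},\qquad \Lambda=\sqrt{1+2\nu+2\nu^2}\,\Big[1+\frac{\epsilon(1+\sqrt\nu)}{\nu}\Big].$$

**Proposition 2 (occupation).** *For $C_0>0$, the steady occupation of mode 0 satisfies*

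$$1-\eta_0\ \le\ \frac{\langle n\rangle}{n_{\rm th}}\ \le\ 1-\frac{\eta_0}{(1+\theta)^2}\ \le\ 1-\eta_0+2\theta. \tag{6}$$

*The lower bound holds for every $\Delta$. The upper bounds hold for $\Delta=0$.*

The proof is in Supplement Secs. II and III. For $C_s=0$ the bounds meet at the known single-mode result [9]. As $\epsilon\to0$, this becomes the expression $n_{\rm th}/(1+C_0)$ used in Ref. [1]. Equation (6) shows that spectators never help, and that their summed coupling alone limits the harm they do. They need not be spectrally resolved, and the coupling need not be weak.

These two propositions determine the mass limit.

**Theorem (mass limit).** *Fix $K$, $\Gamma_0$, $n_{\rm th}$ and a target $0<n<n_{\rm th}$. Put $\tau=n/(n_{\rm th}-n)$. Every system described by Eqs. (1)–(5) that reaches $\langle n\rangle\le n$ with power $P$ has*

$$m\ \le\ m_*\equiv\frac{KP}{\Gamma_0^3}\max_{0<\epsilon<\tau}\frac{\epsilon^2(\tau-\epsilon)}{1+\epsilon}\ \le\ \frac{4}{27}\,KP\Big(\frac{\tau}{\Gamma_0}\Big)^3. \tag{7}$$

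*The constant in $m_*$ is optimal: the supremum of $m/m_*$ over such systems tends to 1 as $P\to\infty$.*

*Proof.* The lower bound in Eq. (6) requires $\eta_0\ge1/(1+\tau)$, which is equivalent to

$$\frac1{C_0}\le\frac{\tau-\epsilon}{1+\epsilon}. \tag{8}$$

Proposition 1 gives $m\le M/C_0$, and $M=Kf^2P\epsilon^2/\Gamma_0^3$. With $f\le1$, this proves the first inequality. The second follows because $\epsilon^2(\tau-\epsilon)$ has maximum $4\tau^3/27$, at $\epsilon=2\tau/3$. The two expressions thus differ by a factor of at most $1+2\tau/3$. Flat-top modes approaching $m_*$ are constructed in Supplement Sec. IV. ∎

The theorem identifies a best optical linewidth, $\kappa\simeq3\Gamma_0/2\tau$. A broader cavity stores fewer photons per watt, and a narrower one cannot release the extracted heat quickly enough. If the pump mode has a different linewidth, the same argument bounds the mass by the stored pump energy $U$, as $m\le KU\tau^2/4\Gamma_0^2$.

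### Designs at Milliwatt Power

Gaussian modes come close to the limit. Acoustic beams diffract according to $2iq\,\partial_zS+D\nabla_\perp^2S=0$, where $D$ describes the elastic anisotropy [2]. For z-cut quartz,

$$D=\frac{c_{44}+(c_{13}+c_{44})^2/(c_{33}-c_{44})}{c_{33}}\simeq1.5.$$

Let both optical modes have waist $w$ at the crystal centre, and put $\xi=L/kw^2$. Give the acoustic mode the waist $w/\sqrt2$, with its fringes aligned to the optical beat.

**Proposition 3 (Gaussian modes).** *For $1\le D\le1.6$, put $E=0.03\,\xi^2+\xi^4/45+\xi^6/63$. Then*

$$m=\frac{\pi m_d}{8\xi},\qquad 1-\frac{\xi^2}{3}-E\le\frac{\pi C_0}{2\xi C_*}\le1,\qquad C_s\le\frac{2\xi}{\pi}C_*E. \tag{9}$$

The proof is in Supplement Sec. V. The bound on $C_s$ covers all transverse and longitudinal spectators together.

We take $\Omega/2\pi=12.6$ GHz, $\Gamma_0/2\pi=600$ Hz, $n_{\rm th}=22.4$ and a wavelength of 1550 nm from Ref. [1]. We use $n_r=1.53$, $\rho=2650$ kg/m³ and $v=\Omega/2k$. The coupling rate, linewidths and cooperativity reported there imply $n_c\simeq9.7\times10^8$. This corresponds to $P\simeq3.1$ mW, of which 1.3 mW was transmitted, and we set $P=3$ mW.

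The value $p=0.27$ of Ref. [3] predicts a single-photon coupling of 7.5 Hz for that device, against the measured 6.08 Hz. We therefore use the conservative value $p=0.21$, which predicts 5.8 Hz. It gives $K=7.13\times10^{16}$ m⁻², and $C_*=3.16\times10^3$ at $F=3000$. For $n=0.36$, the theorem gives

$$m_*\simeq2.6\ {\rm g}\qquad\text{at}\qquad\kappa/2\pi\simeq55\ {\rm kHz}.$$

Table I evaluates Eqs. (6) and (9) for four designs. Each has $L=N\ell$, where $\ell=\pi c/n_r\Omega=7.776$ mm, and a total vacuum gap of $n_r\ell=11.9$ mm. The filling fraction is then $N/(N+1)$, and the two optical modes lie $N+1$ free spectral ranges apart.

**Table I.** Calculated performance at $P=3$ mW. Designs A–D have $N=1,6,13,13$.

| | Ref. [1] (experiment) | A | B | C | D |
|---|---|---|---|---|---|
| $L$ (mm) | 0.5 | 7.8 | 47 | 101 | 101 |
| $F$ | 3000 | 3000 | 3000 | 3000 | 16,000 |
| $\kappa/2\pi$ (kHz) | 4000 | 2100 | 600 | 300 | 56.25 |
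| $\xi$ | | 0.2 | 0.1 | 0.036 | 0.0032 |
| $w$ (µm) | | 79 | 274 | 673 | 2260 |
| $C_0$ | 60 | ≥ 395 | ≥ 200 | ≥ 72 | ≥ 182 |
| $C_s$ | | ≤ 0.50 | ≤ 0.061 | ≤ 0.0029 | ≤ 6×10⁻⁵ |
| $\Lambda$ | | ≤ 1.13 | ≤ 1.23 | ≤ 1.18 | ≤ 3.6 |
| **Mass** | **1.0 µg** | **51 µg** | **3.7 mg** | **48 mg** | **0.54 g** |
| **Occupation** | **0.36** | **≤ 0.096** | **≤ 0.15** | **≤ 0.36** | **≤ 0.36** |

Designs A and B improve both the mass and the occupation at the original power and finesse. Design C keeps the occupation and raises the mass about 48,000-fold. Design D reaches 21% of $m_*$, so no choice of geometry can improve on it by a factor of five.

## Discussion

We have determined the largest mass that a triply resonant Brillouin cavity can cool to a given occupation per unit pump power. The limit lies more than six orders of magnitude above the present record. About a factor of 260 comes from filling the cavity with crystal, 1700 from the optical linewidth, and 6 from the mode shapes. Since $m_*\propto\Gamma_0^{-3}$, gains in phonon lifetime are especially valuable.

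These are theorems about the standard linearized paraxial model, and the experimental record remains that of Ref. [1]. The model excludes feedback, squeezed light, laser noise and absorption heating. Table I also assumes that a larger resonator keeps its 600 Hz linewidth, and that the optical mode spacing and fringe position can be tuned independently.

The following are estimates of the practical requirements, not proved bounds.

- **Optical loss.** The absorption bound of 4.3 dB/km quoted in Ref. [3] uses at most about a tenth of the loss budget of design C, and half that of design D.
- **Optical mode spacing.** Higher transverse optical modes are separated by about $2\xi F/\pi$ linewidths, which exceeds 30 in every design.
- **Alignment.** A fringe offset $\vartheta$ adds about $\vartheta^2$ to $C_s/C_0$. This calls for nanometre positioning and surface figure.
- **Homogeneity.** Transverse variations of the sound speed should be well below the fractional acoustic mode spacing $2D\xi/qL$. This is $6\times10^{-6}$ for design A and $8\times10^{-9}$ for design D.

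Crystal homogeneity is likely to be the main obstacle for the heaviest designs. For a real device, Proposition 2 still applies, with $C_0$ and $C_s$ taken from measured coupling rates.

## Supplement

### I. Coupling rates and proof of Proposition 1

Inside the crystal, the electric field and strain are

$$\hat{\mathcal E}=\mathcal E_0\sum_i(\hat a_i+\hat a_i^\dagger)\,{\rm Re}[u_ie^{ik_iz}],\qquad \hat{\mathcal S}=\mathcal S_0\sum_j(\hat b_j+\hat b_j^\dagger)\,{\rm Re}[S_je^{iqz}].$$

The zero-point energies fix $\varepsilon_0n_r^2\mathcal E_0^2L=f\hbar\omega$ and $\rho v^2\mathcal S_0^2=\hbar\Omega$. The photoelastic energy is $\frac12\varepsilon_0n_r^4p\int\hat{\mathcal S}\hat{\mathcal E}^2dV$. Averaged over a fringe, the product of the three standing waves is $\frac14{\rm Re}[\bar S_ju_1u_2]$. The single-photon coupling rate is therefore

$$g_j=\frac{n_r^2pf\omega}{4L}\sqrt{\frac{\hbar\Omega}{\rho v^2}}\ \langle S_j,u_1u_2\rangle .$$

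Substituting $G_j^2=g_j^2P/\hbar\omega\kappa$ gives Eq. (3).

In each plane, $\int|u_1u_2|\,d^2x\le1$ by the Cauchy–Schwarz inequality. Hence $|\langle S_0,u_1u_2\rangle|\le L\max|S_0|$, and Eqs. (2) and (3) give $mC_0\le M$.

For the second bound we use the sharp Strichartz inequality [12,13]. It states that every solution of $i\partial_tu+\nabla^2u=0$ on $\mathbb R^2$ with unit $L^2$ norm satisfies $\iint|u|^4\,d^2x\,dt\le\frac14$. With $t=z/2k$, this gives $\int|u_i|^4dV\le k/2$. Bessel's inequality and the Cauchy–Schwarz inequality then yield

$$\sum_j\langle S_j,u_1u_2\rangle^2\le\int|u_1u_2|^2dV\le\frac k2. \tag{S1}$$

Inserting this in Eq. (3) gives $C_0+C_s\le M/m_d$. ∎

### II. Lower bound in Proposition 2

We keep any finite number of modes, since no estimate depends on that number. Write $G=G_0>0$ and $\Gamma=\Gamma_0$. Let $\|\cdot\|$ denote the $L^2$ norm on $t\ge0$, and let $(\cdot,\cdot)$ be the real part of its inner product.

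The drift matrix $-A$ of Eq. (5) is symmetric, and $A+A^\dagger={\rm diag}(\kappa,\Gamma_0,\Gamma_1,\dots)$. Thus $e^{-At}$ decays exponentially. Each of its columns $x(t)$ satisfies

$$\kappa\|x_a\|^2+\sum_j\Gamma_j\|x_j\|^2=1, \tag{S2}$$

as follows by integrating $d|x|^2/dt$.

Let $\phi$ be column 0, which by symmetry equals row 0. Solving Eq. (5) gives $\langle n\rangle=n_{\rm th}\sum_j\Gamma_j\|\phi_j\|^2$. Hence

$$\langle n\rangle=n_{\rm th}(1-\eta),\qquad\eta=\kappa\|\phi_a\|^2. \tag{S3}$$

Put $y=i\phi_a$ and $\psi=(e^{-At})_{aa}$. Apply the equation of motion of mode 0 to columns $0$ and $a$, using $(e^{-At})_{0a}=\phi_a$. This gives

$$\dot\phi_0=-\tfrac\Gamma2\phi_0-Gy,\qquad\dot y=-\tfrac\Gamma2y+G\psi,$$

with $\phi_0(0)=1$ and $y(0)=0$.

Let $X=\|\phi_0\|^2$, $Y=\|y\|^2$ and $Z=\|\psi\|^2$. Equation (S2) for the two columns gives

$$\Gamma X+\kappa Y\le1,\qquad\Gamma Y+\kappa Z\le1. \tag{S4}$$

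Integrating the derivatives of $|\phi_0|^2$, $|y|^2$ and ${\rm Re}\,\bar\phi_0y$ gives

$$(\phi_0,y)=\frac{1-\Gamma X}{2G},\qquad(y,\psi)=\frac{\Gamma Y}{2G},\qquad(\phi_0,\psi)=Y+\frac{\Gamma(1-\Gamma X)}{2G^2}.$$

With $\mu=(\kappa-\Gamma)/2G$, it follows that

$$\begin{aligned}
0\le\|\psi-\phi_0+\mu y\|^2&=Z+X-2Y+\frac{\kappa^2-\Gamma^2}{4G^2}Y-\frac{\kappa+\Gamma}{2G^2}(1-\Gamma X)\\
&\le\frac{\kappa+\Gamma}{\kappa\Gamma}-(\kappa+\Gamma)^2\Big(\frac1{\kappa\Gamma}+\frac1{4G^2}\Big)Y.
\end{aligned}$$

The last step uses Eq. (S4) to bound $X$ and $Z$, both of which have positive coefficients. Rearranging gives $\kappa Y\le\eta_0$, which is the lower bound in Eq. (6).

Without spectators and at $\Delta=0$, Eq. (S4) holds with equality and $\psi-\phi_0+\mu y=0$. In that case $\eta=\eta_0$. ∎

### III. Upper bound in Proposition 2

Set $\Delta=0$ and $\lambda_j=\Gamma_j/2+i\delta_j$. Define

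$$Q(s)=s^2+\alpha s+\gamma,\qquad\alpha=\frac{\kappa+\Gamma}2,\qquad\gamma=\frac{\kappa\Gamma(1+C_0)}4,$$

so that $\nu=\gamma/\alpha^2$. Eliminating the phonon amplitudes, the Laplace transform of $y$ obeys

$$\Big[Q(s)+(s+\Gamma/2)\sum_{j\ge1}\frac{G_j^2}{s+\lambda_j}\Big]\tilde y(s)=G.$$

Let $y_0$ be the solution without spectators. Then $\tilde y_0=G/Q$, and $\kappa\|y_0\|^2=\eta_0$ by Sec. II. Dividing the last equation by $Q$ gives

$$y_0=y+\sum_{j\ge1}G_j^2\,T_jy, \tag{S5}$$

where $T_j$ is the causal filter with transfer function $(s+\Gamma/2)/[Q(s)(s+\lambda_j)]$. We now bound $T_j^\dagger y_0$ uniformly in $\lambda_j$.

**Reduction to two dimensions.** The function $y_0$ lies in the two-dimensional space of solutions of $\ddot h+\alpha\dot h+\gamma h=0$. On this space, $B=-d/dt$ satisfies $B^2-\alpha B+\gamma=0$, and hence $Q(B)=2\alpha B$. A time shift acts as $h(t+t')=(e^{-Bt'}h)(t)$.

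The adjoint of a causal filter integrates such shifts against the conjugate impulse response. It therefore acts as the conjugate transfer function evaluated at $B$:

$$T_j^\dagger y_0=\frac1{2\alpha}\Big(1+\frac\Gamma2B^{-1}\Big)(B+\bar\lambda_j)^{-1}y_0. \tag{S6}$$

Since $y_0(0)=0$, the real functions $y_0$ and $By_0$ are orthogonal. Multiplying the differential equation by $y_0$ and integrating gives $\|By_0\|^2=\gamma\|y_0\|^2$. In the resulting orthonormal basis,

$$B^{-1}=\frac1\gamma\begin{pmatrix}\alpha&\sqrt\gamma\\-\sqrt\gamma&0\end{pmatrix}.$$

Its norm is at most $(\alpha+\sqrt\gamma)/\gamma$. Using $\Gamma/2\alpha\le\epsilon$, we obtain

$$\Big\|1+\frac\Gamma2B^{-1}\Big\|\le1+\frac{\epsilon(1+\sqrt\nu)}\nu. \tag{S7}$$

**The resolvent.** We have $(B+\lambda)^{-1}=(\alpha+\lambda-B)/Q(\lambda)$. This is analytic for ${\rm Re}\,\lambda\ge0$ and vanishes at infinity. By the maximum principle it suffices to take $\lambda=i\delta$, where

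$$\frac{\|(B+i\delta)^{-1}y_0\|^2}{\|y_0\|^2}=\frac{\alpha^2+\gamma+\delta^2}{|Q|^2},\qquad|Q|^2=(\gamma-\delta^2)^2+\alpha^2\delta^2 .$$

Clearly $\delta^2/|Q|^2\le1/\alpha^2$. We also have $1/|Q|^2\le(1+\nu)/\gamma^2$. For $\delta^2\ge\gamma$, this follows from $|Q|^2\ge\alpha^2\gamma$. For $\delta^2\le\gamma$, it follows from

$$\gamma\le(\gamma-\delta^2)+\sqrt\gamma\,|\delta|\le|Q|\sqrt{1+\nu}.$$

The ratio above is therefore at most $(\alpha/\gamma)^2[(1+\nu)^2+\nu^2]$. With Eqs. (S6) and (S7), this gives $\|T_j^\dagger y_0\|\le\Lambda\|y_0\|/2\gamma$.

**Conclusion.** Take the inner product of Eq. (S5) with $y_0$. Since $\sum_{j\ge1}G_j^2/\gamma=C_s/(1+C_0)$,

$$\|y_0\|^2\le(1+\theta)\,\|y_0\|\,\|y\|.$$

Hence $\eta\ge\eta_0/(1+\theta)^2\ge\eta_0-2\theta$, and Eq. (S3) completes the proof. ∎

### IV. Attainment of the mass limit

In the paraxial model, a beam is an eigenmode of a resonator whose end surfaces follow its wavefronts, because each reflection then conjugates its phase [14]. We use this for both the mirrors and the crystal faces, and we tune $\Delta$ to zero.

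Fix $L$ and $f$, and choose $\kappa$ to give the maximizing $\epsilon$ in Eq. (7). Let $\chi\ge0$ be smooth and compactly supported, with $\int\chi^2=1$. At $z=0$, set

$$u_1=u_2=u=R^{-1}\chi(\mathbf x/R),\qquad S_0\propto u^2,$$

and propagate each field with its own paraxial equation.

In the variable $\mathbf x/R$, the propagation distance is $O(L/kR^2)$. As $R\to\infty$, the rescaled fields therefore converge to their initial profiles in $L^2$ and $L^\infty$, uniformly over the crystal. Equations (2) and (3), with Bessel's inequality, give

$$\frac{mC_0}M\to\Big(\frac{\int\chi^4}{\max\chi^2}\Big)^2,\qquad\frac{C_s}{C_0}\le\frac{\int|u|^4dV}{\langle S_0,u^2\rangle^2}-1\to0 .$$

Fix $\varepsilon>0$. For each $R$, choose $P$ so that $C_0=(1+\varepsilon)(1+\epsilon)/(\tau-\epsilon)$. Then Eq. (8) holds with a fixed margin while $\theta\to0$. Proposition 2 gives $\langle n\rangle\le n$ for all large $R$.

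The chosen power is continuous in $R$ and diverges, so every large $P$ occurs. Along this family,

$$\frac m{m_*}\to\frac{f^2}{1+\varepsilon}\Big(\frac{\int\chi^4}{\max\chi^2}\Big)^2 .$$

The right side approaches 1 as $\varepsilon\to0$, $f\to1$ and $\chi$ approaches a flat top. ∎

### V. Proof of Proposition 3

Put $\zeta=2z/kw^2\in[-\xi,\xi]$ and $\beta=(D-1)/2\in[0,0.3]$. The modes are

$$u=\sqrt{\frac2{\pi w^2}}\ \frac{e^{-|\mathbf x|^2/[w^2(1+i\zeta)]}}{1+i\zeta},\qquad
S_0=\sqrt{\frac4{\pi w^2L}}\ e^{-i(1-\beta)\zeta}\ \frac{e^{-2|\mathbf x|^2/[w^2(1+iD\zeta)]}}{1+iD\zeta}.$$

The factor $e^{-i(1-\beta)\zeta}$ is a small shift of the acoustic wavenumber, and hence of the resonance frequency to which the cavity is tuned. Equation (2) gives $m=\pi\rho Lw^2/8=\pi m_d/8\xi$.

The transverse overlap is a Gaussian integral:

$$\sqrt{\pi w^2L}\int\bar S_0u^2\,d^2x=\frac{e^{i(1-\beta)\zeta}}{(1+i\zeta)(1-i\beta\zeta)}=A_1A_2e^{i\Phi}. \tag{S8}$$

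Here $A_1=(1+\zeta^2)^{-1/2}$, $A_2=(1+\beta^2\zeta^2)^{-1/2}$ and

$$\Phi=(\zeta-\arctan\zeta)-(\beta\zeta-\arctan\beta\zeta).$$

Since $0\le\Phi'\le\zeta^2$, we have $|\Phi|\le|\zeta|^3/3$.

Let brackets denote the average over $\zeta$, and put $I=[A_1A_2\cos\Phi]$ and $J=[A_1^2]$. Equation (3) and the first inequality of Eq. (S1) give

$$C_0=\frac{2\xi}\pi C_*I^2,\qquad C_s\le\frac{2\xi}\pi C_*(J-I^2).$$

For any real $t$, $J-I^2\le J-2tI+t^2$. Choosing $t=[A_1]\le1$ gives

$$J-I^2\le{\rm Var}(A_1)+2\,[1-A_2\cos\Phi].$$

As a function of $\zeta^2$, $A_1$ has slope at most $1/2$ in magnitude. Hence ${\rm Var}(A_1)\le{\rm Var}(\zeta^2)/4=\xi^4/45$. Also $2(1-A_2\cos\Phi)\le\beta^2\zeta^2+\Phi^2$, whose average is at most $\beta^2\xi^2/3+\xi^6/63$.

Thus $J-I^2\le E$. Together with $J\ge1-\xi^2/3$ and $|I|\le1$, this proves Eq. (9). ∎

### VI. Residual Stokes scattering

This section uses one further approximation. We adiabatically eliminate a Stokes cavity mode with detuning $\Delta_S$ and real couplings $H_j$. This requires $\Delta_S$ to far exceed the frequency spread of the coupled phonons. With $\chi_S=(\kappa/2+i\Delta_S)^{-1}$, the elimination adds $\chi_SHH^T$ to the drift matrix, together with vacuum noise of strength $2\,{\rm Re}\chi_S$ along $H$.

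The Stokes beat has a wavenumber lower by $2\pi/\ell$, so phase matching distinguishes the two processes [2]. The coupling $H_0$ is proportional to the Fourier transform of Eq. (S8) at that wavenumber. This transform is real and tends to a multiple of $\sin(\pi L/\ell)$ as $\xi\to0$. Its simple zeros at $L=N\ell$ persist, slightly shifted, at small $\xi$. This is the reason for the lengths in Table I.

Suppose then that $H_0=0$ and that

$$C_{\rm St}\equiv2\,{\rm Re}\chi_S\sum_jH_j^2/\Gamma_j<1.$$

By the Cauchy–Schwarz inequality, $2\,{\rm Re}\chi_S|H\cdot\phi|^2\le C_{\rm St}\sum_{j\ge1}\Gamma_j|\phi_j|^2$. The spectator dynamics therefore remains a contraction. By Bochner's theorem, its memory kernel is a positive mixture of terms $e^{-i\delta t}$ with total weight $\sum_{j\ge1}G_j^2$. Section III applies with the sum replaced by an integral.

Put $W=\sum_j\Gamma_j\|\phi_j\|^2$ and $W_S=2\,{\rm Re}\chi_S\|H\cdot\phi\|^2\le C_{\rm St}W$. Then $1-\eta=W-W_S$ and $\langle n\rangle=n_{\rm th}W+W_S$, so

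$$\langle n\rangle\le\frac{n_{\rm th}+C_{\rm St}}{1-C_{\rm St}}\,(1-\eta_0+2\theta).$$

If $\Gamma_j\ge\Gamma_0$ and $\Delta_S\ge100\kappa$, Bessel's inequality gives $C_{\rm St}\le(2\xi C_*/\pi)/40{,}000$. This is about 0.01 or less for all four designs. The occupations in Table I are rounded upward enough to include this correction.
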